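# A quantitative divisibility theorem for hypersurface complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Maxim proved that if a rank one local system on a hypersurface complement in ℙⁿ has cohomology below degree n, then it has local cohomology somewhere along each component of the hypersurface. We replace this existence statement by a lower bound on a weighted count of the loci involved. The bound holds for arbitrary singularities, ranks and coefficient fields. For isolated singularities its exponent and constant are optimal in every dimension. For the trivial local system, where their theorem is vacuous, we obtain the exact bound for threefolds with ordinary multiple points. This proves a conjecture of Polizzi, Rapagnetta and Sabatino.

## 1. Introduction

Let $V=\{f=0\}\subset\mathbb P^n$, $n\ge2$, be a reduced hypersurface of degree $d$, with irreducible components $V_\ell=\{f_\ell=0\}$. Put $U=\mathbb P^n\setminus V$. For $x\in V$, let $U_x$ be the intersection of $U$ with a small ball around $x$. Fix a Whitney stratification of $V$ and an integer $0\le k\le n-1$.

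### Known results

The main theorem of Liu and Maxim [LM, Theorem 1.2] extends results of Libgober [Li] and Dimca–Maxim [DM]. In terms of local systems it reads as follows.

> **(LM)** Let $L$ be a rank one complex local system with $H^i(U,L)\ne0$ for some $i\le k$. Then every $V_\ell$ contains a stratum of dimension at least $n-k-1$ along which $H^*(U_x,L)\neq0$.

This does not say how many such strata are needed. The strongest refinements I know concern special classes of hypersurfaces.

* **Hyperplane arrangements.** Xie [X, Theorem 1.4], improving on Cohen–Dimca–Orlik [CDO], considers the dense edges with trivial monodromy. He proves vanishing below degree $n$ unless these edges carry nonnegative weights, not all zero, with the same total on every hyperplane.
* **Line arrangements.** Xie, Yu and Zheng [XYZ] prove that if $\lambda\ne1$ is a monodromy eigenvalue on $H^1$ of the Milnor fibre, then
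$$\sum_p\Big(\sum_{H\ni p}a_H\Big)^2\ge\Big(\sum_H a_H\Big)^2$$
for all real $a_H$. Here $p$ runs over the points of multiplicity $m_p\geq 3$ with $\lambda^{m_p}=1$. For general plane curves, conditions of this kind go back to Nori [N].
* **Nodal surfaces and threefolds.** Cheltsov [C1, C2] proved that a non-factorial nodal double solid branched in degree $d$ has at least $d(d-1)/2$ nodes, and that a non-factorial nodal hypersurface in $\mathbb P^4$ has at least $(d-1)^2$ nodes.
* **Threefolds with ordinary multiple points.** A singular point is *ordinary* if its projectivized tangent cone is smooth. Polizzi, Rapagnetta and Sabatino [PRS] proved that $V\subset\mathbb P^4$ with only such points is factorial if $\sum m_p<d$. They conjectured that $\sum(m_p-1)^2<(d-1)^2$ suffices. Park and Popa [PP, §12] extend the linear bound to other ambient fourfolds and ask for sharp bounds.

### The main inequality

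Let $L$ be a local system of finite rank on $U$ over any field. Put
$$\Sigma=\{x\in V: H^i(U_x,L)\ne0\text{ for some }i\le k\}.$$
Choose a log resolution $\pi:X\to\mathbb P^n$ of $V$ that is an isomorphism over $U$. Call a component $E$ of $\pi^{-1}(V)$ *resonant* if

1. the monodromy of $L$ around $E$ has eigenvalue $1$, and
2. $\dim(\pi(E)\cap\Sigma)\ge n-k-1$.

In that case call $Z=\pi(E)$ a *resonant centre*. Let $D=\sum a_\ell V_\ell$ be a $\mathbb Q$-divisor of degree $1$, with coefficients of any sign. Define
$$w_Z(D)=\max\Big\{0,\ \frac{\operatorname{ord}_E D}{\operatorname{ord}_E I_Z}\ :\ E\text{ resonant},\ \pi(E)=Z\Big\}.$$

**Theorem A.** *Suppose $H^i(U,L)\ne0$ for some $i\le k$. Put*
$$r=\lfloor k/2\rfloor,\qquad b=k+1-r,\qquad j_Z=\max(1,\operatorname{codim}Z-r).$$
*Then for every $D$ as above,*
$$\sum_{Z\text{ resonant centre}}\binom b{j_Z}\,\deg Z\cdot w_Z(D)^{j_Z}\ \ge\ 1.\tag{1}$$
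*Suppose moreover that $L$ is complex with finite monodromy and that $H^i(U,L)$ has a nonzero Hodge number $h^{p,q}$. Then (1) also holds with any integer $r$ satisfying $\min(p,q)\le r\le k/2$.*

For $D=V_\ell/\deg V_\ell$, only centres contained in $V_\ell$ contribute. So (LM) follows already from the fact that the sum is nonzero for these particular $D$.

**Corollary 1.** *Let $V$ be a hyperplane arrangement, and suppose $H^i(U,L)\neq0$ for some $i\le k$. For all rational $a_H$ with $\sum a_H=1$,*
$$\sum_Z\binom b{j_Z}\max\Big(0,\sum_{H\supset Z}a_H\Big)^{j_Z}\ge1 .$$
*The sum is over the dense edges of codimension at most $k+1$ whose total monodromy has eigenvalue $1$.*

By Gordan's theorem of the alternative, Xie's hypothesis provides $a_H$ for which every term vanishes, so his criterion follows. The case $k=1$ contains the inequality of [XYZ] and extends it to all local systems over all fields.

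Now suppose $V$ has isolated singularities. Let $\Delta_V$ and $\Delta_p$ be the characteristic polynomials of the monodromy on $H^{n-1}$ of the global Milnor fibre $\{f=1\}$ and of the local Milnor fibre at $p$. Take $\pi$ to be an isomorphism away from $\operatorname{Sing}V$, and put
$$\theta_p=\max_{\pi(E)=p}\ \operatorname{ord}_E(f)/\operatorname{ord}_E(\mathfrak m_p).$$
At an ordinary point one blow-up suffices, and $\theta_p$ is the multiplicity $m_p$.

**Corollary 2.** *Let $b=\lfloor n/2\rfloor+1$. For every $T\subset\operatorname{Sing}V$ with $\sum_{p\in T}\theta_p^b<d^b$, the polynomial $\Delta_V$ divides $\prod_{p\notin T}\Delta_p$ times a power of $t-1$. In particular, every root $\lambda\ne1$ of $\Delta_V$ satisfies*
$$\sum_{\Delta_p(\lambda)=0}\theta_p^{\,b}\ \ge\ d^{\,b}.\tag{2}$$

Libgober's theorem is the case $T=\emptyset$. For a fixed finite list of singularity types, (LM) requires one point with $\Delta_p(\lambda)=0$, while (2) requires a positive constant times $d^{\lfloor n/2\rfloor+1}$ such points.

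**Proposition 3 (sharpness).** *Let $n\ge2$, $m\ge3$, $d>m$ and $d\equiv m \pmod{m(m-1)}$. There is a hypersurface of degree $d$ in $\mathbb P^n$, singular only at ordinary $m$-fold points, such that every $m$-th root of unity $\lambda\neq1$ is a root of $\Delta_V$ and*
$$\sum_p m_p^{\,b}\le\Big(\frac m{m-1}\Big)^{\lfloor (n-1)/2\rfloor}d^{\,b},\qquad b=\lfloor n/2\rfloor+1 .$$

Thus neither the exponent nor the constant in (2) can be increased, even among hypersurfaces whose multiplicities are small compared with $d$. For a fixed multiplicity the constant need not be optimal: for nodal surfaces, Cheltsov's bound is better by a factor of about $2$.

### The trivial local system

For $L=\mathbb C$, (LM) says nothing. For threefolds with ordinary points we prove an exact bound.

**Theorem B.** *Let $V\subset\mathbb P^4$ have only ordinary singular points, and suppose*
$$\sum_p(m_p-1)^2<(d-1)^2 .$$
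*Then $H^3(U,\mathbb C)=0$ and $V$ is factorial.*

This proves [PRS, Conjecture D], and it contains Cheltsov's theorem [C2]. The non-factorial examples in [PRS] attain equality, so the bound is sharp. The proof rests on the following interpolation theorem.

**Theorem C.** *Let $P\subset\mathbb P^n$, $n\ge3$, be finite. Let $a>0$ and $a_p\ge2$ be integers with $a^2-\sum_{p\in P}a_p^2\ge2$. Suppose that the forms of degree $a$ with multiplicity at least $a_p$ at each $p$ have only finitely many common zeros. Then*
$$H^0(\mathbb P^n,\mathcal O(a-3))\longrightarrow\bigoplus_{p\in P}\mathcal O_p(a-3)/\mathfrak m_p^{a_p-1}$$
*is surjective.*

In the plane this is Kawamata–Viehweg vanishing. The point is that the same numbers work in every $\mathbb P^n$.

## 2. Proof of Theorem A

The use of a positive divisor supported on nonresonant components comes from [EV, CDO, X, XYZ]. Step 4 below is a form of the Lefschetz theorem with large fibres of Goresky and MacPherson [GM]. The exponent $b$ arises because positivity is needed only outside a set of dimension less than $b$.

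**Lemma 4.** *Let $Z_1,\dots,Z_s$ be reduced pure-dimensional closed subsets of a projective space $\Lambda$. Let $b\ge1$ and $j_i=\max(1,b-\dim Z_i)$. Let $w_i\ge0$ be rational numbers with*
$$\sum_i\binom b{j_i}\deg Z_i\cdot w_i^{j_i}<1 .$$
*Let $Y\subset\Lambda$ be irreducible, of dimension at least $b$, and contained in no $Z_i$. For all large and divisible $t$, there is a form of degree $t-1$ that has multiplicity at least $tw_i$ along each $Z_i$ and does not vanish identically on $Y$.*

*Proof.* Put $y=\sum_{j_i=1}w_i\deg Z_i$, so that $y<1$. Each $Z_i$ lies on a hypersurface of degree $\deg Z_i$ that does not contain $Y$, namely a general cone over $Z_i$. A product of powers of these equations, of total degree $ty$, handles the indices with $j_i=1$.

For the other indices take a general linear projection $\Lambda\dashrightarrow\mathbb P^b$. It is dominant on $Y$. It is defined on $Z_i$, and the image $W_i$ has pure dimension $b-j_i$ and degree at most $\deg Z_i$.

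Choose $j_i$ constant vector fields that are generically transverse to every component of the cone over $W_i$. A form has multiplicity at least $tw_i$ along $W_i$ if all its derivatives of order less than $tw_i$ in these directions vanish on $W_i$. On forms of any fixed degree at most $t$, this imposes at most
$$\binom{tw_i+j_i-1}{j_i}\Big(\frac{\deg Z_i\cdot t^{b-j_i}}{(b-j_i)!}+O(t^{b-j_i-1})\Big)=\frac{t^b}{b!}\binom b{j_i}\deg Z_i\cdot w_i^{j_i}+O(t^{b-1})$$
linear conditions.

The forms of degree $t(1-y)-1$ on $\mathbb P^b$ span a space of dimension $(1-y)^bt^b/b!+O(t^{b-1})$. By hypothesis,
$$(1-y)^b\ge1-by>\sum_{j_i\ge2}\binom b{j_i}\deg Z_i\cdot w_i^{j_i}.$$
So a nonzero form satisfies all the conditions. Its pullback to $\Lambda$ does not vanish identically on $Y$. Multiply it by the first form. ∎

*Proof of Theorem A.* Fix $0\le r\le k/2$ and suppose that the sum in (1) is less than $1$.

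**Step 1: a general section.** Let $\Lambda\subset\mathbb P^n$ be a general linear subspace of dimension $k+1$. Put $U'=U\cap\Lambda$ and $X'=\pi^{-1}(\Lambda)$.

By the Zariski–Lefschetz theorem, $H^i(U,L)=H^i(U',L)$ for $i\le k$. Since $\Lambda$ is transverse to the strata, the local cohomology groups at points of $V\cap\Lambda$ are unchanged. By Bertini, $X'$ is smooth and transverse to all intersections of the divisors $E$.

Let $Z=\pi(E)$ be a resonant centre. Then $Z\cap\Lambda$ has degree $\deg Z$ and pure dimension $k+1-\operatorname{codim}Z\geq 0$. Hence $j_Z=\max(1,b-\dim (Z\cap\Lambda))$.

Every component $E'$ of $E\cap X'$ contains a point lying over the smooth locus of $Z$, to which $\Lambda$ is transverse. Therefore a form on $\Lambda$ of multiplicity at least $\mu$ along $Z\cap\Lambda$ vanishes to order at least $\mu\operatorname{ord}_EI_Z$ along $E'$. Also $\operatorname{ord}_{E'}(D|_\Lambda)=\operatorname{ord}_ED$.

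**Step 2: functions without resonant poles.** Consider forms $h$ on $\Lambda$ of degree $t-1$, where $tD$ is integral, that have multiplicity at least $t\,w_Z(D)$ along $Z\cap\Lambda$ for every resonant centre $Z$. By Lemma 4 and noetherianity, finitely many such forms have a common zero set $B\subset U'$ with
$$\dim B\le b-1=k-r.$$
For each of these $h$, and each homogeneous coordinate $x_\nu$ of $\Lambda$, form the regular function
$$h\,x_\nu\Big/\prod_\ell f_\ell^{\,ta_\ell}$$
on $U'$. Together these functions define a map $\varphi:U'\to\mathbb C^N$.

The map $\varphi$ is injective on $U'\setminus B$, since ratios of its coordinates recover the point. By Step 1 and the definition of $w_Z$, it has no pole along $E\cap X'$ when $E$ is resonant.

**Step 3: vanishing near the other divisors.** Let $N_0$ be the union of the $E\cap X'$ for which condition 1 fails. Let $W$ be the union of the $\pi(E)\cap\Lambda$ for which condition 2 fails. Then $W$ is closed, and $W\cap\Sigma=\emptyset$ because $\Lambda$ is general. The map $\varphi$ is regular on $X'$ outside the closed set
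$$N_1=N_0\cup\pi^{-1}(W).$$

Let $\jmath:U'\hookrightarrow X'$ be the inclusion. The stalks of $R\jmath_*L$ vanish on $N_0$. Indeed, the local fundamental group is abelian and contains a meridian $\gamma$ such that $\gamma-1$ acts invertibly on the fibre of $L$, while $\gamma-1$ acts as zero on cohomology. By proper base change,
$$H^i(N_1,R\jmath_*L)=H^i(\pi^{-1}W,R\jmath_*L)=H^i(W,R(\pi\jmath)_*L).\tag{3}$$
This group vanishes for $i\le k$, because $W\cap\Sigma=\emptyset$.

So any $\xi\in H^i(U',L)$ with $i\le k$ vanishes on the intersection of $U'$ with some open neighbourhood of $N_1$. The complement of that neighbourhood is compact, so $\varphi$ is bounded on it. Thus $\xi$ vanishes on $\{|\varphi|>R\}$ for large $R$.

**Step 4: Artin vanishing.** Let $\psi=\varphi|_{U'\setminus B}$. Since $\psi$ is quasi-finite, $R\psi_*L[k+1]$ lies in perverse degrees $\ge0$. Artin's theorem gives
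$$H^i_c(\mathbb C^N,R\psi_*L)=0\qquad(i\le k);$$
see [BBD, §§4.1–4.2] for both facts. The class $\xi|_{U'\setminus B}\in H^i(\mathbb C^N,R\psi_*L)$ vanishes outside a closed ball. It therefore comes from $H^i_c$, and so it is zero.

Hence $H^i_B(U',L)\to H^i(U',L)$ is onto for $i\le k$. The source is dual to $H_c^{2k+2-i}(B,L^\vee)$, which vanishes for $i\le2r+1$. With $r=\lfloor k/2\rfloor$ this contradicts the hypothesis.

For the last assertion, pass to a finite cover trivializing $L$. The compactly supported cohomology of a variety of dimension at most $k-r$ has Hodge types $(p,q)$ with $p,q\le k-r$ [De]. By duality, $H^i_B(U',L)$ has only types with $p,q\ge r+1$. The same then holds for $H^i(U,L)$, again a contradiction. ∎

## 3. The corollaries and sharpness

*Proof of Corollary 1.* Use the resolution obtained by blowing up the dense edges [STV]. It has one divisor $E$ for each dense edge $Z$, with $\operatorname{ord}_EI_Z=1$ and $\operatorname{ord}_ED=\sum_{H\supset Z}a_H$. Dropping condition 2 only adds nonnegative terms. ∎

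*Proof of Corollary 2.* Let $\lambda\neq1$ be a $d$-th root of unity, and let $L$ have rank one and monodromy $\lambda$ around each $V_\ell$. The multiplicity of $\lambda$ in $\Delta_V$ is $\dim H^{n-1}(U,L)$. By the Wang sequence, $\dim H^{n-1}(U_p,L)$ is at most the multiplicity of $\lambda$ in $\Delta_p$. It therefore suffices to show that
$$H^{n-1}(U,L)\to\bigoplus_{p\notin T}H^{n-1}(U_p,L)$$
is injective.

Repeat the proof of Theorem A with $k=n-1$ and $D=V/d$, letting the divisors over $T$ play the role of the resonant ones. Then $j_p=b$ and $w_p=\theta_p/d$, so Step 2 applies. In Step 3, take $N_0$ to be the strict transform of $V$, and take $W=\operatorname{Sing}V\setminus T$. By (3), a class in the kernel vanishes near $N_1$. Step 4 then shows that it is zero. ∎

*Proof of Proposition 3.* Write $n=2r+c$ with $c\in\{1,2\}$, so that $b=r+c$. Take
$$f=\sum_{j=1}^c g_j^m+\sum_{i=1}^r\big(l_ih_i^{m-1}+l_i^mq_i\big),$$
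where $g_j,l_i,h_i,q_i$ are general forms of degrees $d/m$, $1$, $(d-1)/(m-1)$ and $d-m$.

By Bertini, $V$ is smooth away from $\{g=l=0\}$. On that set, $df=\sum h_i^{m-1}dl_i$. So $\operatorname{Sing}V$ is the transverse intersection $\{g=l=h=0\}$ of $n$ hypersurfaces. At each of its points, $(g,l,h)$ are local coordinates and $q_i\neq0$. The point is therefore ordinary of multiplicity $m$. By Bézout,
$$\sum_p m_p^b=d^c(d-1)^r\Big(\frac m{m-1}\Big)^r .$$

Now write $f=G\circ\Phi$, where
$$G=\sum x_j^m+\sum y_iz_i,\qquad \Phi=(g_j,\ l_i,\ h_i^{m-1}+l_i^{m-1}q_i):\mathbb C^{n+1}\to\mathbb C^n .$$
Since $\Phi^{-1}(0)$ is a finite union of lines, the restriction of $\Phi$ to a general hyperplane through $0$ is finite and surjective. A finite surjection of smooth varieties induces an injection on complex cohomology. Hence
$$\Phi^*:H^{n-1}(\{G=1\})\to H^{n-1}(\{f=1\})$$
is injective. It commutes with monodromy, because $\Phi$ is weighted homogeneous.

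By Thom–Sebastiani, the eigenvalues for $G$ are the products of $c$ nontrivial $m$-th roots of unity. Since $m\ge3$, these include every $\lambda\ne1$ with $\lambda^m=1$. ∎

## 4. Proof of Theorem C

The notation in this section is independent of the earlier sections.

Following Cheltsov [C1], we project to a plane. As in Reider's method, a failure of surjectivity gives an unstable bundle, and hence a negative curve. We then differentiate with respect to the projection, in the spirit of the Grauert–Mülich theorem, and show that this curve lifts to $\mathbb P^n$.

We use two theorems about smooth projective surfaces in characteristic zero.

* **Bogomolov** [Bo]. A rank two bundle with $c_1^2>4c_2$ has a saturated line subsheaf $\mathcal O(M')$ such that $T=2M'-c_1$ lies in the positive cone and $T^2\ge c_1^2-4c_2$.
* **Bogomolov–Sommese** [EV, Corollary 6.9]. If $\Delta$ is a simple normal crossing divisor, there is no nonzero map from a big line bundle to $\Omega^1(\log\Delta)$.

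Suppose the map in Theorem C is not onto. Choose a nonzero functional $\phi$ on the target that kills the image.

### Step 1: the generic projection

Write the coordinates on $\mathbb C^{n+1}$ as $x=(x_0,x_1,x_2)$ and $z=(z_1,\dots,z_{n-2})$. Represent each $p\in P$ by a fixed vector.

Since $a_p-2\le a-3$, the powers $l^{a-3}$ of linear forms span each single summand of the target. So we may assume that the component of $\phi$ at some $p$ is nonzero on $x_0^{a-3}$.

Let $\alpha=(\alpha_{ij})$ be a $3\times(n-2)$ matrix of indeterminates. We work over the algebraic closure $K$ of $\mathbb C(\alpha)$. Put
$$A(x,z)=x+\alpha z .$$
The points $\bar p=[Ap]\in\mathbb P^2_K$ are distinct. Let $Y$ be their complement.

Regard sections of $\mathcal O(m)$ as homogeneous elements of $K(x)$ of degree $m$. Put $\partial_i=\partial/\partial x_i$. Extend $\delta_{ij}=\partial/\partial\alpha_{ij}$ to $K(x)$ by $\delta_{ij}x=0$. These derivations commute and preserve regularity on open subsets of $\mathbb P^2_K$, so they act on cohomology.

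Define functionals on $\bigoplus\mathcal O_{\bar p}(a-3)$ and $\bigoplus\mathcal O_{\bar p}(a-4)$, respectively, by
$$\phi_0(h)=\phi(h\circ A),\qquad \phi_j(h)=\phi(z_j\cdot h\circ A)\quad(1\le j\le n-2).$$
They kill global forms. Evaluating on the germ of $x_0^{a-3}$ at the chosen point and setting $\alpha=0$ shows that $\phi_0\ne0$. Since $\phi$ is defined over $\mathbb C$, the chain rule gives
$$\delta_{ij}\big(\phi_0(h)\big)=\phi_0(\delta_{ij}h)+\phi_j(\partial_ih).\tag{4}$$

There is an exact sequence
$$0\to H^1(Y,\mathcal O(-m))\to\bigoplus_p H^2_{\bar p}(\mathcal O(-m))\to H^2(\mathbb P^2,\mathcal O(-m)).\tag{5}$$
The residue pairing identifies the middle term with the functionals on $\bigoplus\mathcal O_{\bar p}(m-3)$ that depend on a finite jet. The last map is then restriction to global forms. So $\phi_0$ and $\phi_j$ correspond to classes
$$0\ne e\in H^1(Y,\mathcal O(-a)),\qquad e_j\in H^1(Y,\mathcal O(1-a)).$$

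Residues vanish on the image of $\partial_i$, since such forms are exact. Residues also commute with $\delta_{ij}$. Indeed, in affine coordinates centred at $\bar p$, the operator $\delta_{ij}$ is differentiation of the Laurent coefficients plus a constant vector field. Hence (4) says that $\delta_{ij}e=-\partial_ie_j$. It follows that
$$\partial_{i'}\delta_{ij}e=\partial_i\delta_{i'j}e\qquad\text{in }H^1(Y,\mathcal O(-a-1)).\tag{6}$$
This is an algebraic form of John's equation in integral geometry.

### Step 2: a negative curve

Let $\beta:S\to\mathbb P^2$ be the blow-up of the points $\bar p$, with exceptional curves $E_p$ and line class $H$. Put
$$E=\sum E_p,\qquad G=\sum a_pE_p,\qquad M=aH-G,$$
so that $M^2\ge2$. Write $\mathcal O(m;D)\cong\mathcal O_S(mH+D)$ for the sheaf of homogeneous rational functions of degree $m$ with poles bounded by $D$.

Take coordinates $y_1,y_2$ centred at $\bar p$. The functionals killing $\mathfrak m_{\bar p}^{a_p-1}$ are spanned by the classes $y_1^{-i}y_2^{-j}$ with $i,j\ge1$ and $i+j\le a_p$. These classes come from $R^1\beta_*\mathcal O(G)$. Comparing (5) with the Leray sequence of $\beta$, we see that $e$ lifts to
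$$H^1(S,\mathcal O(-a;G))=H^1(S,\mathcal O(-M)).$$
The lift defines a nonsplit extension
$$0\to\mathcal O\to\mathcal V\to\mathcal O(M)\to0,$$
with $c_1^2-4c_2=M^2>0$.

Let $\mathcal O(M')\subset\mathcal V$ be given by Bogomolov's theorem. Since $M'\cdot H>0$, we have $\operatorname{Hom}(\mathcal O(M'),\mathcal O)=0$. So $\mathcal O(M')\to\mathcal O(M)$ is nonzero. It vanishes on an effective divisor $C$, and $C\neq 0$ because the extension does not split. Thus
$$T=M-2C,\qquad T^2\ge M^2,\qquad T\cdot H>0 .$$

The Hodge index theorem gives $T\cdot M\ge\sqrt{T^2M^2}\ge M^2$. Equality throughout would force $T\equiv M$, which is false. Therefore $M\cdot C<0$. Fix a component $B$ of $C$ with
$$M\cdot B<0.\tag{7}$$
It is not exceptional, since $M\cdot E_p=a_p>0$.

The extension splits after pullback to $\mathcal O(M-C)$. So, on a finite affine cover $\{S_\mu\}$ of $S$, the lifted class is represented by a cocycle
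$$e_{\mu\nu}=u_\mu-u_\nu\in\mathcal O(-a;G),\qquad u_\mu\in\Gamma(S_\mu,\mathcal O(-a;G+C)).$$

Whenever $S_\mu$ meets $B$, the function $u_\mu$ has a pole along $B$. Otherwise $\mathcal O(M-C+B)\to\mathcal O(M)$ would lift to $\mathcal V$. The lift of $\mathcal O(M-C)$ is unique, so this would contradict saturation.

### Step 3: a differential form that must vanish

Fix $j$. For $u$ homogeneous of degree $-a$, put
$$\omega(u)=\sum_i(\delta_{ij}u)\,dx_i .$$
This is a rational $1$-form on $\mathbb A^3_K$ of weight $1-a$.

By (6), the cocycle $d\omega(e_{\mu\nu})$ is a coboundary on $Y$. So there are $2$-forms $\Theta_\mu$, with coefficients in $\Gamma(S_\mu\cap Y,\mathcal O(-a-1))$, such that
$$\Theta=d\omega(u_\mu)+\Theta_\mu$$
is independent of $\mu$. The coefficient of $d\Theta=d\Theta_\mu$ lies in $H^0(Y,\mathcal O(-a-2))=0$. Hence $\Theta$ and all $\Theta_\mu$ are closed.

**Claim.** $\Theta=0$.

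Let $\iota$ be contraction with the Euler vector field, and put $\eta=\iota\Theta$. This is a rational section of $\Omega^1_{\mathbb P^2}(1-a)$. Cartan's formula gives $d\eta=(1-a)\Theta$, so it suffices to prove $\eta=0$. Put
$$D=G+2C\sim aH-T .$$

*(a) Correcting for the motion of $\bar p$.* Choose a linear form $l(x)$ over $K$ with $l(Ap)=z_j(p)$. If $h(Ap)=0$, then applying $\delta_{ij}$ gives
$$(\delta_{ij}h+l\,\partial_ih)(Ap)=0.$$
So the derivation $\delta_{ij}+l\partial_i$ preserves $\mathfrak m_{\bar p}$. It is therefore regular on $Y\cup E_p$ and preserves the ideal of $E_p$.

Put $\omega'(u)=\omega(u)+d(lu)$. Then $d\omega'=d\omega$, and the coefficients of $\omega'(u)$ are $(\delta_{ij}+l\partial_i)u+(\partial_il)u$. Consequently, on $Y\cup E_p$:

* the coefficients of $\omega'(e_{\mu\nu})$ lie in $\mathcal O(-a;G)$;
* the coefficients of $\omega'(u_\mu)$ lie in $\mathcal O(-a;D)$.

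*(b) If $S_\mu$ meets $E_p$, the coefficients of $\Theta_\mu$ have poles of order at most $a_p+1$ along $E_p$.* This bound holds for the differences $\Theta_\nu-\Theta_\mu=d\omega'(e_{\mu\nu})$, because $\partial_i$ raises the pole order along $E_p$ by at most one. If some coefficient had a pole of order $N>a_p+1$, its leading terms would patch to a nonzero section of $\mathcal O(NE_p)|_{E_p}$. That bundle has degree $-N$, so this is impossible.

*(c) The local shape of $\eta$.* Near any point of $S$, dehomogenize by restricting to an affine plane, say $x_0=1$. We show that
$$\eta=\gamma+dw,\qquad\gamma\in\Omega^1_S(\log E)(D-E),\qquad w\in\mathcal O_S(D).\tag{8}$$
Cartan's formula gives
$$\eta=(1-a)\,\omega'(u_\mu)-d\big(\iota\omega'(u_\mu)\big)+\iota\Theta_\mu .$$
The first two terms have the shape (8), by (a) and because $dx_1,dx_2\in\Omega^1_S(\log E)(-E)$.

The third term is regular away from $E$. Near $E_p$, part (b) and the identity $d\iota\Theta_\mu=(1-a)\Theta_\mu$ give
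$$\iota\Theta_\mu\in\Omega^1_S(\log E)(G),\qquad d\iota\Theta_\mu\in\Omega^2_S(\log E)(G-E).$$
Take local coordinates $(s,v)$ with $E_p=\{s=0\}$, and write
$$\iota\Theta_\mu=s^{-a_p}\big(g\,ds/s+g'\,dv\big).$$
After adding $d(s^{-a_p}g/a_p)$, we may assume that $s$ divides $g$. The differential is
$$s^{-a_p}\big(-a_pg'+s\,\partial_sg'-\partial_vg\big)\,\tfrac{ds}{s}\wedge dv,$$
so $s$ also divides $g'$. This proves (8).

*(d) Conclusion.* Write $T=tH-\sum t_pE_p$, and put $E'=\sum_{t_p>0}E_p$.

Let $N_p>0$ be the coefficient of $E_p$ in $D$. At the generic point of $E_p$, the form (8) is a section of $\Omega^1(\log E_p)(D)$ with residue $-N_p\,w|_{E_p}$. So the local sections $w|_{E_p}$ patch to a section of $\mathcal O(D+(1-a)H)|_{E_p}$. This bundle has degree $-t_p$. Hence $w\in\mathcal O(D-E')$ in (8).

Let $\rho:S'\to S$ be a log resolution of $C+E$, with reduced total transform $\Delta$. Both $\rho^*\gamma$ and $d\rho^*w$ lie in $\Omega^1_{S'}(\log\Delta)(\rho^*(D-E'))$. Thus $\eta$ defines a map
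$$\rho^*\mathcal O(T-H+E')\longrightarrow\Omega^1_{S'}(\log\Delta).$$

Since $T^2\ge2$, we have $t\ge2$ and $t_p<t$. For $t_p>0$ it follows that $0\le\frac{t_p-1}{t-1}\le\frac{t_p}t$. So the class
$$(t-1)H-\sum_{t_p>0}(t_p-1)E_p$$
has positive square and positive degree, and is therefore big. The class $T-H+E'$ is this class plus an effective divisor, so it is big too. By Bogomolov–Sommese, $\eta=0$. This proves the claim.

### Step 4: lifting the curve

Let $F(x)$ be the irreducible equation of $\beta(B)$. Take $S_\mu$ meeting $B$. By Step 2 we can write $u_\mu=g/F^c$, with $c\ge1$ and $g$ a unit along $B$.

By the claim, $d\omega(u_\mu)=-\Theta_\mu$ is regular along $B$. Its term of pole order $c+2$ must vanish, which gives
$$\partial_{i'}F\cdot\delta_{ij}F\equiv\partial_iF\cdot\delta_{i'j}F\pmod F .$$
So for each $j$ there is a rational section $\zeta_j$ of $\mathcal O_B(H)$ such that
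$$\delta_{ij}F=-\zeta_j\,\partial_iF\quad\text{on }B,\qquad i=0,1,2 .$$

Let $\tilde B$ be the normalization of $B$. At a point of $\tilde B$ take a formal parametrization $x(\tau)\in K[[\tau]]^3$ with $x(0)\ne0$. Applying $\delta_{ij}$ coefficientwise to $F(x(\tau))=0$ gives
$$\zeta_j(x(\tau))\,\partial_iF(x(\tau))=\sum_{i'}\partial_{i'}F(x(\tau))\;\delta_{ij}x_{i'}(\tau).\tag{9}$$
Choose $i$ so that $\partial_iF(x(\tau))$ has minimal order. Then (9) shows that $\zeta_j$ is regular at this point.

Suppose the point lies over $\bar p$, and the branch meets $E_p$ with multiplicity $m$. We can scale so that $x(\tau)\equiv Ap\pmod{\tau^m}$. Then, modulo $\tau^m$, the series $\delta_{ij}x_{i'}(\tau)$ equals $z_j(p)$ if $i'=i$, and $0$ otherwise. So (9) gives
$$\zeta_j(x(\tau))\equiv z_j(p)\pmod{\tau^m}.$$

Put $\sigma=(x-\alpha\zeta,\ \zeta)$. Since $A\sigma=x$, this defines a nonconstant morphism $\tilde B\to\mathbb P^n_K$ with $\deg\sigma^*\mathcal O(1)=B\cdot H$. On each branch as above, $\sigma\equiv p\pmod{\tau^m}$.

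By hypothesis, some form of degree $a$ with multiplicity at least $a_p$ at every $p$ does not vanish identically on $\sigma(\tilde B)$. Counting its zeros on $\tilde B$ gives
$$a\,(B\cdot H)\ge\sum_p a_p\,(B\cdot E_p).$$
This says $M\cdot B\ge0$, which contradicts (7). ∎

## 5. Proof of Theorem B

Let $\pi:X\to\mathbb P^4$ be the blow-up of the $s$ singular points. The strict transform $N\sim dH-\sum m_pE_p$ of $V$ is smooth, and $K_X=-5H+3\sum E_p$. We first establish three vanishing statements.

**(i) $H^3(X,\mathcal O(-2N))=0$.** Apply Theorem C with $a=2d-2$ and $a_p=2m_p-2$. We have $a^2-\sum a_p^2\ge4$. The squares of the partial derivatives of $f$ have the required degree and multiplicities, and they have finitely many common zeros. Since
$$K_X+2N=(2d-5)H-\sum(2m_p-3)E_p,$$
Theorem C gives $H^1(X,K_X+2N)=0$. Now apply Serre duality.

**(ii) $H^3(X,\mathcal O(-N))=0$.** We use the argument of Esnault and Viehweg [EV]. The Hodge spectral sequence of $\Omega^\bullet_X(\log N)(-N)$ degenerates, so
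$$H^3_c(X\setminus N,\mathbb C)\to H^3(X,\mathcal O(-N))$$
is onto. This map factors through $H^3(X,\mathcal O(-2N))$, which is zero by (i).

**(iii) $H^2(X,\mathcal O(-N))=H^2(X,\Omega^1_X(-N))=0$.** By duality we need $H^2(X,\mathcal G(K_X+N))=0$ for $\mathcal G=\mathcal O_X$ and for $\mathcal G=T_X$. We check the three terms of the Leray spectral sequence.

* The direct image has finite colength in $\mathcal O(d-5)$ or in $T_{\mathbb P^4}(d-5)$. So its $H^2$ vanishes.
* The sheaf $R^1\pi_*$ has finite support. So its $H^1$ vanishes.
* The sheaf $R^2\pi_*$ is zero by the theorem on formal functions. Indeed, $K_X+N$ has degree $m_p-3\ge-1$ on $E_p\cong\mathbb P^3$, and $T_X|_{E_p}$ is an extension of $\mathcal O(-1)$ by $T_{\mathbb P^3}$. Moreover $H^2(\mathbb P^3,\mathcal O(i))=0$ for all $i$, and $H^2(\mathbb P^3,T_{\mathbb P^3}(i))=0$ for $i\ge-1$.

By (ii), $H^2(N,\mathcal O_N)=0$. By (i) and (iii), $H^2(N,\mathcal O_N(-N))=0$. Using this and (iii), the restriction and conormal sequences show that both maps
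$$H^1(X,\Omega^1_X)\to H^1(N,\Omega^1_X|_N)\to H^1(N,\Omega^1_N)$$
are onto. Hence
$$b_4(N)=b_2(N)=h^{1,1}(N)\le1+s .$$

By [PRS, §3], $b_4(N)=b_4(V)+s$, and $b_4(V)=1$ implies that $V$ is factorial. So $b_4(V)=1$ and $V$ is factorial. Finally, the exact sequence
$$0\to H^4(\mathbb P^4)\to H^4(V)\to H^5_c(U)\to0$$
and Poincaré duality give $b_3(U)=b_4(V)-1=0$. ∎
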